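\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Fpbar}{\bar{\mathbb{F}}_p}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frem}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
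\newcommand{\fro}{\mathfrak{o}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spv}{\mathrm{Sp}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}

\begin{document}

\title[Properness of the Hilbert eigenvariety]{Properness of the Hilbert eigenvariety at integral weights: a proof by Gauss points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field and $p$ a prime unramified in $F$. Hattori proved that the Andreatta--Iovita--Pilloni eigenvariety of $F$ is proper at integral weights when the residue degrees above $p$ are at most two, with further restrictions for $p=2$. We give a short proof, which works for all residue degrees and treats $p=2$ like any other prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$. Write $\cD=\Spv(\Cp\langle t\rangle)$ for the closed unit disc, $O$ for its origin and $\cD^\times$ for $\cD\setminus\{O\}$. An eigenvariety $\cE$ parametrizes systems of Hecke eigenvalues of finite slope and maps to a weight space $\cW$. Coleman and Mazur \cite{CM} asked whether a family of such systems can acquire infinite slope at a puncture. Following Buzzard and Calegari \cite{BC}, one calls $\cE$ \emph{proper} at a given weight if the dotted arrow exists in every commutative square
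\begin{equation}\label{square}
\begin{gathered}
\xymatrix{
\cD^\times \ar[r]^{\varphi}\ar[d] & \cE_{\Cp}\ar[d]\\
\cD \ar[r]_{\psi}\ar@{.>}[ur] & \cW_{\Cp}
}
\end{gathered}
\end{equation}
in which $\psi(O)$ is that weight.

For the eigencurve, this was proved in \cite{BC} for $p=2$ and tame level one, by Calegari \cite{Cal} at integral weights, and by Diao and Liu \cite{DL} in general, through $p$-adic Hodge theory. Ye \cite{Ye} later gave a proof without Galois representations. Hattori \cite{Hat} carried the method of \cite{BC,Cal} over to Hilbert modular forms of integral weight. Recently Zhu \cite{Zhu} extended the method of \cite{DL} to the Hilbert case. That work allows general weights, but imposes a condition on Sen polynomials unless there is only one prime above $p$, and it does not contain Hattori's theorem.

The purpose of this paper is to give a short proof of Hattori's theorem. Let $F$ be a totally real field of degree $g$ with ring of integers $\fro$, and put $\fro_p=\fro\otimes\bZ_p$. Let $K\subset\Cp$ be a finite extension of $\bQ_p$ splitting $F$. From now on, $\cW$ is the rigid space over $K$ of continuous characters $(\nu,w)$ of $\fro_p^\times\times\bZ_p^\times$. Such a character is \emph{$1$-integral} if it agrees with an algebraic character on $(1+p\fro_p)\times(1+p\bZ_p)$.

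\begin{thm}[Theorem \ref{main}]\label{intromain}
Suppose that $p$ is unramified in $F$, and let $N\geq 4$ be prime to $p$. Then the cuspidal Hilbert eigenvariety $\cE\to\cW$ of tame level $N$ of Andreatta, Iovita and Pilloni \cite{AIP} is proper at every $1$-integral weight.
\end{thm}

This contains \cite[Theorem 1.1]{Hat}. There the residue degrees above $p$ are required to be at most two, and for $p=2$ the prime must split completely and the weight must be even.

The overall plan is that of \cite{BC,Cal,Hat}. One produces a highly overconvergent $U_p$-eigenform at the puncture, and one shows that $U_p$ is injective on such forms. The simplification comes from doing each step at a single Gauss point.

For the first step, we take one eigenform $f$, at the Gauss point of $\cD$. Its field of coefficients $L$ contains $\Cp\langle t\rangle$, and evaluation at $O$ extends to a continuous linear form $\ell:L\to\Cp$. The $q$-expansion shows that $\ell(f)$ is the required form. Thus we do not have to lift eigensystems to families of eigenforms, to glue such families, or to prove an integral $q$-expansion principle.

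For the second step, we must carry the equation $U_pf=0$ from the canonical locus to all the level structures on some abelian variety. In \cite{Hat} this is done for every abelian variety whose partial Hodge heights all equal $p/(p+1)$, using Breuil--Kisin modules and explicit connected neighborhoods. The local statement behind that argument can fail in residue degree three \cite[Remark 3.13]{Hat}. We use only a generic such abelian variety. All of its level structures lie in the closure of the canonical locus (Lemma \ref{critical}), so the equation holds there by continuity.

No result of \cite{Hat} is used. We quote the construction of the eigenvariety \cite{AIP,Buz}, Raynaud's equations for group schemes \cite{Ray}, and the standard geometry of Hilbert modular varieties listed in \S\ref{geometry}, including the canonical subgroup of level one \cite{GK}.

Section \ref{SecBuz} reduces the theorem to the non-vanishing of the $U_p$-eigenvalue at $O$ and defines $\ell$. Section \ref{SecCan} proves the injectivity of $U_p$. Section \ref{SecEV} describes the eigenvariety near a $1$-integral weight, Section \ref{SecQ} treats $q$-expansions, and Section \ref{SecMain} concludes.

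\section{Lemmata on eigenvarieties}\label{SecBuz}

Put $R=\Cp\langle t\rangle$. By its Laurent expansion, a bounded analytic function on $\cD^\times$ belongs to $R$.

Let $\cU=\Spv(B)$ be a reduced $K$-affinoid. Let $M$ be a Banach $B$-module with property (Pr), that is, a direct summand of a potentially orthonormalizable module. Let $\bT$ be a commutative algebra acting on $M$ by continuous $B$-linear maps, with an element $U_p$ acting compactly. The eigenvariety $\cE\to\cU$ of these data carries a homomorphism $\bT\to\cO(\cE)$ and has the following properties \cite[Construction 5.7 and Lemma 5.9]{Buz}.
\begin{itemize}
\item[(E1)] The function $U_p$ is invertible on $\cE$, and the map $\cE\to\cU\times\bA^1$ with second coordinate $U_p^{-1}$ is finite.
\item[(E2)] If $z$ is a point of $\cE$ with values in a complete extension $L$ of $K$, then there is a non-zero $f\in M\hot_B L$ with $hf=h(z)f$ for all $h\in\bT$.
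\end{itemize}

The following reduction is known; compare \cite{DL,Zhu}.

\begin{lem}\label{reduction}
Consider a square \eqref{square} with $\cU$ in place of $\cW$. Then $\varphi^*h\in R$ for all $h\in\bT$. If $a=\varphi^*U_p$ satisfies $a(O)\neq0$, then the dotted arrow exists.
\end{lem}
\begin{proof}
By (E2), the values of $\varphi^*h$ are bounded by the operator norm of $h$ on $M$. Hence $\varphi^*h\in R$.

If $a(O)\neq0$, then $a\in R^\times$. Pull back the finite map of (E1) along $(\psi,a^{-1})$ to get a finite map $\Spv(R')\to\cD$. Then $\varphi$ is a section over $\cD^\times$, given by an $R$-algebra homomorphism $R'\to\cO(\cD^\times)$. The elements of its image are integral over $R$, hence bounded, hence in $R$. So the section extends to $\cD$.
\end{proof}

From now on, $L$ denotes the completion of the fraction field of $R$ for the Gauss norm. The ring $R$ is closed in $L$. The inclusion $R\to L$ is the \emph{Gauss point} of $\cD$. It lies on the circle $|t|=1$, so it is an $L$-valued point of $\cD^\times$.

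\begin{lem}\label{functional}
There is a continuous $\Cp$-linear map $\ell:L\to\Cp$ such that $\ell(b)=b(O)$ for all $b\in R$.
\end{lem}
\begin{proof}
By Weierstrass preparation, every fraction can be written as $b/P$ with $b\in R$ and $P\in\cO_{\Cp}[t]$ monic. Weierstrass division gives $b=sP+r$ with $s\in R$, a polynomial $r$ of degree less than $\deg P$, and $|s|\leq|b|=|b/P|$. By the uniqueness of the division, $s$ depends only on $b/P$, and does so linearly. Put $\ell(b/P)=s(O)$ and extend by continuity.
\end{proof}

\section{Canonical subgroups}\label{SecCan}

We regard modular varieties as Berkovich spaces over $\Cp$ \cite{Ber}. This does not change their analytic functions. Recall that finite \'etale maps are open and closed, and that classical points are dense. For a point $x$, let $d(x)$ be the transcendence degree over $\Fpbar$ of the residue field of the valued field $\mathcal{H}(x)$. Finite maps preserve $d$. By Noether normalization, $d(x)$ is therefore at most the dimension of any closed analytic subspace containing $x$. We normalize the valuation by $v_p(p)=1$.

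\subsection{Hilbert modular varieties}\label{geometry}

Let $\bB=\coprod_{\frp\mid p}\bB_\frp$ be the set of embeddings $F\to\Cp$. Since $p$ is unramified, the Frobenius $\sigma$ permutes each $\bB_\frp$ cyclically.

For a fractional ideal $\frc$, let $X_\frc$ be the analytification of the moduli scheme of $\frc$-polarized Hilbert--Blumenthal abelian varieties $A$ with a $\mu_N$-level structure $\Hom(\fro,\mu_N)\hookrightarrow A$. Put $X=\coprod_\frc X_\frc$, the union being over \emph{all} fractional ideals. The quotient of $A$ by a submodule $D\simeq\fro/\fra$ is $\fra\frc$-polarized. We write $\pi_D:A\to A/D$ for the projection.

A \emph{line} in a free $\fro/p$-module of rank two is a submodule isomorphic to $\fro/p$. Let $Y$ classify the pairs $(A,H)$ with $H$ a line in $A[p]$, and let $Z$ classify the pairs $(A,P)$ with $P$ a generator of such a line. The maps $Z\to Y\to X$ are finite \'etale and surjective.

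Let $\omega=\bigoplus_{\beta\in\bB}\omega_\beta$ be the sheaf of invariant differentials, and put $\omega^k=\bigotimes_\beta\omega_\beta^{k_\beta}$ for $k\in\bZ^\bB$. At a geometric point $A$, the semi-abelian model gives a lattice $\omega_A^+=\bigoplus_\beta\omega^+_{A,\beta}$. Let $h_\beta(A)\in[0,1]$ be the truncated valuation of the $\beta$-th partial Hasse invariant. Let $\deg_\beta H\in[0,1]$ be the valuation of $\pi_H^*:\omega^+_{A/H,\beta}\to\omega^+_{A,\beta}$. These are continuous functions on $X$ and $Y$ respectively, and $\deg_\beta(A[p]/H)=1-\deg_\beta H$.

Put $r_0=p/(p+1)$. For $0<v\leq r_0$, define open subsets
\[
X(v)=\{h_\beta<v\text{ for all }\beta\},\qquad Y(v)=\{\deg_\beta>1-v\text{ for all }\beta\},
\]
and let $Z(v)\subset Z$ be the inverse image of $Y(v)$. We use the following facts.

\begin{itemize}
\item[(G1)] \cite{Rap}, \cite[Chapter 3]{Gor}. The integral model of $X_\frc$ has a smooth proper toroidal compactification with irreducible special fiber. The boundary is a relative normal crossing divisor contained in the ordinary locus.
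\item[(G2)] \cite{GO}, \cite[\S4.2]{GK}. Each residue polydisc of good reduction has coordinates $(t_\beta)$ such that each $h_\beta$ is either identically $0$ or equal to $\min\{1,v_p(t_\beta)\}$. Every $X_\frc$ contains a superspecial polydisc, where the second case holds for all $\beta$.
\item[(G3)] \cite{Sta}, \cite[Theorems 2.4.1 and 2.5.2, \S4]{GK}. The locus in $Y$ where $0<\deg_\beta<1$ for all $\beta$ is a disjoint union of tubes of closed points of the Iwahori level integral model. Each of them is a polyannulus $\{0<v_p(x_\beta)<1\text{ for all }\beta\}$ on which $\deg_\beta=v_p(x_\beta)$.
\item[(G4)] \cite[\S5.3]{GK}. The projection induces an isomorphism $Y(r_0)\simeq X(r_0)$. For $(A,H)\in Y(r_0)$ one has $h_\beta(A)=1-\deg_\beta H$, and $H$ is called the canonical subgroup. If $D$ is a line with $D[\frp]\neq H[\frp]$, then $\deg_\beta D=h_{\sigma\beta}(A)/p$ for all $\beta\in\bB_\frp$.
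\end{itemize}
The function $\nu_\beta$ on $Y$ used in \cite{GK} is $1-\deg_\beta$ \cite[Proposition 4.2]{Tia}. The formulas pass from classical points to all points by continuity, and at points of bad reduction (G4) is immediate from the Tate uniformization. For $F=\bQ$, all four facts are classical.

Let $(A,P)\in Z(v)$ and let $D$ be a complement of $\fro P$ in $A[p]$. By (G4), we have
\begin{equation}\label{contract}
(A/D,\pi_DP)\in Z(v/p).
\end{equation}
Hence the formula
\begin{equation}\label{Up}
(U_ps)(A,P)=p^{-g}\sum_{D\oplus\fro P=A[p]}\pi_D^*\,s(A/D,\pi_DP)
\end{equation}
defines an operator on $H^0(Z(v),\omega^k)$.

We need an identity principle; compare \cite[Lemma 4.3]{Hat}.

\begin{lem}\label{identity}
The space $X_\frc(v)$ is connected. Let $S$ be a finite \'etale cover of it, or a locally trivial bundle in polydiscs over such a cover. Then a section of a line bundle on $S$ which vanishes above a non-empty open subset of $X_\frc(v)$ is zero. The same holds after extending scalars to $L$.
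\end{lem}
\begin{proof}
Let $\gamma\in X_\frc(v)$ be the point reducing to the generic point of the special fiber. By (G1) and (G2), each residue polydisc of the compactification meets $X_\frc(v)$ in a product of discs, punctured discs and annuli of outer radius one. This product is connected and contains the Gauss points of polyradius $(\rho,\dots,\rho)$ for $\rho<1$ close to $1$. These tend to $\gamma$, because a non-zero function on the integral special fiber has a non-zero Taylor series. So the connected component of $\gamma$ contains all classical points, and equals $X_\frc(v)$.

It follows that each connected component of $S$ maps onto $X_\frc(v)$. It is smooth, hence irreducible, and it remains so over $L$ since $\Cp$ is algebraically closed. This gives the other assertions.
\end{proof}

\subsection{Critical locus}

\begin{lem}\label{critical}
Each $X_\frc$ contains a point $\zeta$ with $d(\zeta)=g$ such that every point $y\in Y$ above $\zeta$ lies in the closure of $Y(r_0)$ and satisfies $\deg_\beta(y)=1/(p+1)$ for all $\beta$.
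\end{lem}
\begin{proof}
In a superspecial polydisc, let $\zeta_r$ be the Gauss point of $\{v_p(t_\beta)\geq r\text{ for all }\beta\}$. It depends continuously on $r$. Put $\zeta=\zeta_{r_0}$. The reductions of the $p^{-r_0}t_\beta(\zeta)$ are algebraically independent over $\Fpbar$, so $d(\zeta)=g$.

Let $y$ lie above $\zeta$. Since $Y\to X$ is open, every neighborhood of $y$ contains points above $\zeta_r$ for all $r<r_0$ close to $r_0$. By (G4), each $\deg_\beta$ equals $1-r$ or $r/p$ at such a point. Both numbers tend to $1/(p+1)=1-r_0$, so this is the value of $\deg_\beta(y)$.

Thus $y$ lies in one of the polyannuli of (G3). Being the tube of a closed point, this polyannulus maps into our polydisc. Let $\eta_r$ be the Gauss point of its polycircle $\{v_p(x_\beta)=1-r\text{ for all }\beta\}$. For $r<r_0$ we have $\eta_r\in Y(r_0)$, so it suffices to show that $y=\eta_{r_0}$.

By (G4) we have $v_p(t_\beta(\eta_r))=r$ for $r<r_0$, hence also for $r=r_0$. So on the polycircle containing $y$, each $p^{-r_0}t_\beta$ is a Laurent series with coefficients in $\cO_{\Cp}$ in the unit coordinates $u_{\beta'}=p^{r_0-1}x_{\beta'}$. The reductions of the $p^{-r_0}t_\beta(y)$ are therefore Laurent polynomials in the reductions of the $u_{\beta'}(y)$. The former $g$ elements are algebraically independent, so the latter $g$ elements are too. This says that $y$ is the Gauss point $\eta_{r_0}$.
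\end{proof}

The next lemma plays the role of \cite[Lemma 6.2]{Hat}.

\begin{lem}\label{radon}
Let $V$ be a free $\fro/p$-module of rank two. For each line $D\subset V$ and each generator $Q$ of $V/D$, let $\Phi_D(Q)$ be an element of a fixed $\bQ$-vector space. Suppose that
\[
\sum_{D\oplus\fro P=V}\Phi_D(P\bmod D)=0
\]
whenever $\fro P$ is a line. Then every $\Phi_D$ is zero.
\end{lem}
\begin{proof}
We claim the injectivity of a linear map defined over $\bQ$. This map is the tensor product of the analogous maps for the fields $\fro/\frp$, so we may replace $\fro/p$ by a finite field. View $\Phi_D$ as a $D$-invariant function on $V$ which is zero on $D$. Then $\sum_D\Phi_D=0$ on $V$.

Sum this identity over a coset $P+D_0$ of a line $D_0$. For $D\neq D_0$, the coset maps bijectively to $V/D$, so the contribution of $\Phi_D$ is independent of $P$. Hence $|D_0|\,\Phi_{D_0}(P)$ is independent of $P$. It vanishes at $P=0$.
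\end{proof}

\begin{prop}\label{injective}
If $1/(p+1)<v\leq r_0$ and $k\in\bZ^\bB$, then $U_p$ is injective on $H^0(Z(v),\omega^k)$.
\end{prop}
\begin{proof}
Suppose $U_ps=0$. Let $W$ be the set of $(A,P)\in Z$ such that $(A/D,\pi_DP)\in Z(v)$ for every complement $D$ of $\fro P$. It is open, since the finite map $(A,P,D)\mapsto(A,P)$ is closed. Formula \eqref{Up} defines $U_ps$ on all of $W$. By \eqref{contract}, $W$ contains $Z(r_0)$, and by Lemma \ref{identity}, $U_ps$ vanishes on $Z(r_0)$. By continuity it vanishes on the closure of $Z(r_0)$ in $W$.

Let $\zeta\in X_\frc$ be as in Lemma \ref{critical}, and let $A$ be a geometric point over $\zeta$. For every line $D\subset A[p]$ we have $\deg_\beta(A[p]/D)=r_0>1-v$. So every point $(A,P)$ of $Z$ lies in $W$. It also lies in the closure of $Z(r_0)$, since $Z\to Y$ is open. Hence $(U_ps)(A,P)=0$ for all $P$.

Apply Lemma \ref{radon} to $\Phi_D(Q)=\pi_D^*s(A/D,Q)$, and fix one line $D$. We find that $s$ vanishes on the whole fiber of $Z(v)\to X(v)$ over $A/D\in X_{p\frc}(v)$. This fiber meets every connected component of $Z(v)$ above $X_{p\frc}(v)$, and its points have $d=g$. So the zero locus of $s$ has dimension $g$ on each of these smooth components, and $s$ vanishes on them. As $\frc$ is arbitrary, $s=0$.
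\end{proof}

\section{Hilbert eigenvariety}\label{SecEV}

We will apply Proposition \ref{injective} with $v=2/5$, which is allowed for every $p$.

\subsection{The Hodge--Tate torsor}

We first check that the torsor of \cite{Pil,AIS,AIP} makes sense over $Z(2/5)$. Fix a homomorphism $e:\fro/p\to\mu_p(\Cp)$ which is non-trivial on each factor $\fro/\frp$. Let $(A,P)$ be a geometric point of $Z(2/5)$, and let $H$ be the finite flat closure of $\fro P$ in the semi-abelian model. The character $bP\mapsto e(b)$ extends to $\chi_P:H\to\mu_p$. A \emph{Hodge--Tate lift} is an element of $\omega_A^+$ whose restriction to $H$ is $\chi_P^*(dT/T)$.

Let $\cT^0\subset\Gm^\bB$ be the subgroup $\{v_p(x_\beta-1)\geq1/5\text{ for all }\beta\}$, which is a polydisc. Put $\cT=\fro_p^\times\cT^0=(\fro/p)^\times\times\cT^0$.

\begin{lem}\label{HT}
All components of a Hodge--Tate lift are non-zero, and any two Hodge--Tate lifts differ by a factor in $\cT^0$.
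\end{lem}
\begin{proof}
The $\beta$-component of a lift is determined modulo elements of valuation at least $\deg_\beta H>3/5$. So it suffices to show that it has valuation less than $2/5$.

By \cite[\S\S1.4--1.5]{Ray}, the augmentation ideal of $H[\frp]$ is a direct sum of rank one eigenspaces for $(\fro/\frp)^\times$, and that of the Cartier dual is the sum of the dual eigenspaces. For $\beta\in\bB_\frp$, let $z_\beta$ and $z^*_\beta$ be dual generators for the Teichm\"uller character attached to $\beta$. Then the two group schemes are defined by equations
\[
z_{\sigma^{-1}\beta}^p=a_\beta z_\beta,\qquad (z^*_{\sigma^{-1}\beta})^p=b_\beta z^*_\beta,\qquad v_p(a_\beta)+v_p(b_\beta)=1.
\]
The $\beta$-part of the cotangent space of $H$ at the origin is generated by $dz_\beta$, with annihilator $(a_\beta)$. Hence $v_p(b_\beta)=1-\deg_\beta H<2/5$.

The coefficient of $z_\beta$ in the function $\chi_P-1$ is $z_\beta^*(\chi_P)$, and the remaining eigenspaces lie in the square of the augmentation ideal. So the $\beta$-component of $\chi_P^*(dT/T)$ is $z_\beta^*(\chi_P)\,dz_\beta$. Since $\chi_P$ is non-trivial on $H[\frp]$, the equations show that the numbers $m_\beta=v_p(z^*_\beta(\chi_P))$ are all finite and satisfy $pm_{\sigma^{-1}\beta}=v_p(b_\beta)+m_\beta$. Their maximum $m$ thus satisfies $(p-1)m<2/5$.
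\end{proof}

Let $\cI$ be the space of triples $(A,P,\theta)$, where $(A,P)\in Z(2/5)$ and $\theta$ is a $\cT^0$-multiple of a Hodge--Tate lift. The space $Z(2/5)$ is admissibly covered by affinoids $\Spv(S)$ such that $A$ and $H$ extend over the ring $S^\circ$ of power-bounded functions: use the Iwahori level model, and near the cusps the multiplicative part of $A[p]$. As $S^\circ$ is integrally closed in $S$, the character $\chi_P$ is defined over $S^\circ$, and we can choose a Hodge--Tate lift over $S^\circ$. Hence $\cI\to Z(2/5)$ is a locally trivial analytic $\cT^0$-torsor. The action $x(A,P,\theta)=(A,\bar{x}^{-1}P,x\theta)$, where $\bar{x}$ is the image of $x$ in $(\fro/p)^\times$, makes $\cI$ a $\cT$-torsor over $X(2/5)$.

Let $y=(A,P,\theta)\in\cI$ and let $\frem$ be a maximal ideal of $\fro$. Let $D\subset A[\frem]$ be a submodule meeting both $\fro P$ and the image of the level structure trivially. By (G4), $(A/D,\pi_DP)\in Z(2/5)$. Since $\chi_{\pi_DP}\circ\pi_D=\chi_P$, the map $\pi_D^*$ preserves Hodge--Tate lifts. So
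\[
y/D=(A/D,\pi_DP,(\pi_D^*)^{-1}\theta)
\]
lies in $\cI$. The Hecke operators on functions on $\cI$ are
\[
(T_\frem f)(y)=\frac{1}{\Nor\frem}\sum_{D\simeq\fro/\frem}f(y/D),\qquad
(S_\frem f)(y)=\frac{f(y/A[\frem])}{(\Nor\frem)^2}\quad(\frem\nmid Np),
\]
with $D$ as above, and $U_p=\prod_{\frp\mid p}T_\frp$. As in \cite[\S4.3.3]{Hat}, we take $\bT$ to be generated by all of them. For the variant without the $T_\frem$ for $\frem\mid N$, see Remark \ref{smaller}.

\subsection{Overconvergent forms near a $1$-integral weight}\label{forms}

To a weight $(\nu,w)$ one attaches the character $\kappa(x)=\nu(x)^2w(\Nor_{F/\bQ}x)$ of $\fro_p^\times$. Fix a $1$-integral weight, which is necessarily defined over $K$, and let $\kappa_0$ be its character. On $1+p\fro_p$ we have $\kappa_0(x)=x^k=\prod_\beta x_\beta^{k_\beta}$ for some $k\in\bZ^\bB$.

On a small affinoid neighborhood $\cU=\Spv(B)$ of this weight, the universal character is
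\[
\kappa(x)=\kappa_0(x)\exp\Bigl(\sum_\beta s_\beta\log x_\beta\Bigr),
\]
where the $s_\beta\in B$ vanish at the given weight. The logarithm is bounded on $\cT$. After shrinking $\cU$, the character $\kappa$ therefore extends analytically to $\cT$, and its specialization at the given weight is $x^k$ on $\cT^0$.

We recall the construction of $\cE$ over $\cU$ from \cite[\S\S3--5]{AIP}; for $p=2$, see also \cite{AIP2}. Let $\bar{X}'_\frc$ be the locus in the toroidal compactification over $K$ where $\sum_\beta h_\beta\leq\varepsilon$, for any sufficiently small rational $\varepsilon>0$. There is an invertible sheaf $\Omega^\kappa$ on $\bar{X}'_\frc\times\cU$. Its sections are the homogeneous functions on a torsor generated by Hodge--Tate lifts for a canonical subgroup of some level $n$. Such lifts are also lifts of level one, and a homogeneous function is given by its values along one local section. So over $\Cp$ and away from the boundary $\partial$, the sections of $\Omega^\kappa$ are the functions $f$ on the corresponding part of $\cI\times\cU_{\Cp}$ with
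\begin{equation}\label{homog}
f(xy)=\kappa(x)^{-1}f(y)\qquad(x\in\cT).
\end{equation}

The module $M$ consists of the collections $f=(f_\frc)$ of sections of $\Omega^\kappa(-\partial)$ on $\bar{X}'_\frc\times\cU$ which depend on the polarization $\lambda$ by the rule
\begin{equation}\label{polar}
f(A,\xi\lambda,P,\theta)=\nu(\xi)f(A,\lambda,P,\theta)\qquad(\xi\in F\text{ totally positive}).
\end{equation}
Here $\nu(\xi)\in B^\times$ is defined for all such $\xi$ by declaring $\nu$ trivial on chosen totally positive elements $x_\frp$, with $x_\frp$ a uniformizer at $\frp$ and a unit at the other primes above $p$. This is the usual choice made to normalize $T_\frp$. Thus $M$ is the direct sum, over the strict ideal classes, of the invariants of a finite group in $H^0(\bar{X}'_\frc\times\cU,\Omega^\kappa(-\partial))$. The part of $\cE$ over $\cU$ is the eigenvariety of $(B,M,\bT,U_p)$.

In \cite{AIP}, property (Pr) for $M$ is deduced from a vanishing theorem: the higher direct images of $\Omega^\kappa(-\partial)$ on the minimal compactification are zero \cite[Corollary 3.19]{AIP}. The image of $\bar{X}'_\frc$ there is affinoid, so
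\begin{equation}\label{vanish}
H^i(\bar{X}'_\frc\times\cU,\Omega^\kappa(-\partial))=0\qquad(i>0).
\end{equation}

\begin{lem}\label{continuation}
Let $B\to L$ be a point of $\cU$. Let $f\in M\hot_BL$ be non-zero with $U_pf=af$ and $a\in L^\times$. Then the function defined by $f$ is non-zero and extends to an analytic function on all of $\cI_L$.
\end{lem}
\begin{proof}
Take a finite affinoid covering of $\bar{X}'_\frc$. By \eqref{vanish}, the augmented \v{C}ech complex $0\to H^0\to C^0\to\dots\to C^n\to0$ of $\Omega^\kappa(-\partial)$ is exact. Each $C^i$ is a finite sum of finite projective modules over rings $S\hot_KB$ with $S$ affinoid, so it has property (Pr). Continuous surjections of Banach modules onto such modules split \cite[\S2]{Buz}. Starting from the right, we see that the complex splits. Hence it stays exact after applying $\hot_BL$. Since the invariants of a finite group form a direct summand, $f$ defines a non-zero section over $L$. This section remains non-zero away from the boundary.

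The extension is the usual one \cite{BuzAC}. By \eqref{contract}, for large $m$ the function $a^{-m}U_p^mf$ is defined on all of $\cI_L$, and it extends $f$.
\end{proof}

\section{$q$-expansions}\label{SecQ}

For a fractional ideal $\frb$, let $Q_\frb$ be the open subset of the analytic torus $\Hom(\frb,\Gm)$ where $v_p(q(\xi))=\Tr(u\xi)$ for some totally positive $u\in F\otimes\mathbb{R}$ and all $\xi\in\frb$. A point $q\in Q_\frb$ gives the $\frb^{-1}$-polarized Tate object
\[
A_q=\Hom(\fro,\Gm)/\frb,
\]
where $\xi\in\frb$ is embedded as $b\mapsto q(b\xi)$. It has an evident level structure. The resulting map $Q_\frb\to X_{\frb^{-1}}$ is a local isomorphism onto an open subset $V_{\frb^{-1}}$ of the ordinary locus \cite[\S\S4--5]{Rap}. Put $V=\coprod_\frc V_\frc$.

Take $P=e\in\Hom(\fro,\mu_p)$. Then $\chi_P$ is evaluation at $1\in\fro$, so the pull-back of $dT/T$ under evaluation at $1$ is a Hodge--Tate lift. This defines a map $\tau:Q_\frb\to\cI$. Every $f\in M\hot_BL$, being cuspidal, has an expansion
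\[
f(\tau(q))=\sum_{\xi\in\frb,\ \xi\gg0}c(\frb,\xi)\,q(\xi),\qquad c(\frb,\xi)\in L.
\]
The next lemma rests on the classical relation between these coefficients and Hecke eigenvalues.

\begin{lem}\label{qexp}
Let $f$ be as in Lemma \ref{continuation}. Suppose that $B\to L$ has image in $R$, and that $f$ is an eigenvector of $\bT$ with eigenvalues $\Lambda(h)\in R$. After multiplying $f$ by an element of $L^\times$, we have $f(y)\in R$ for all $y\in\cI(\Cp)$ above $V$, and $f(y)(O)\neq0$ for at least one such $y$.
\end{lem}
\begin{proof}
For a non-zero integral ideal $\frn$, put $c(\frn)=c(\frn^{-1},1)$. Identifying $\frb$ with $\xi\frb$ changes only the polarization of the Tate object, by the factor $\xi$. So \eqref{polar} gives
\[
c(\frb,\xi)=\nu(\xi)\,c(\xi\frb^{-1}).
\]

Let $\frem$ be a maximal ideal. One submodule of $A_q$ isomorphic to $\fro/\frem$ is $\Hom(\fro/\frem,\Gm)$. It occurs in $T_\frem$ exactly when $\frem\nmid Np$, and the quotient by it is $A_{q''}/A_{q''}[\frem]$ with $q''=q|_{\frem\frb}$. The quotients by the other such submodules are the $A_{q'}$, where $q'$ runs over the $\Nor\frem$ extensions of $q$ to $\frem^{-1}\frb$. Therefore
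\[
(T_\frem f)(\tau(q))=\frac{1}{\Nor\frem}\sum_{q'}f(\tau(q'))+\Nor\frem\cdot(S_\frem f)(\tau(q'')),
\]
where we put $S_\frem=0$ for $\frem\mid Np$. Taking $\frb=\frn^{-1}$ and comparing the coefficients of $q(1)$, we get
\[
\Lambda(T_\frem)\,c(\frn)=c(\frem\frn)+\Nor\frem\cdot\Lambda(S_\frem)\,c(\frn\frem^{-1}),
\]
with the last term omitted if $\frem\nmid\frn$. By induction on $\frn$, all $c(\frn)$ lie in $R\,c(\fro)$, and hence so do all $c(\frb,\xi)$.

If $c(\fro)=0$, then $f$ vanishes above $V$ by \eqref{homog}, so $f=0$ by Lemma \ref{identity}. We may therefore scale $f$ so that $c(\fro)=1$. Then all coefficients lie in $R$. A $\Cp$-point above $V$ has the form $y=x\tau(q)$ with $x\in\cT(\Cp)$, and
\[
f(y)=\kappa(x)^{-1}\sum_\xi c(\frb,\xi)q(\xi)
\]
lies in $R$ because $R$ is closed in $L$. Finally, the convergent series $\sum_\xi c(\fro,\xi)(O)\,q(\xi)$ has a coefficient equal to $1$, so it is non-zero at some $q\in Q_\fro(\Cp)$.
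\end{proof}

\section{Properness at integral weights}\label{SecMain}

\begin{thm}\label{main}
Suppose that $p$ is unramified in $F$, and let $\cE$ be the cuspidal Hilbert eigenvariety of tame level $N\geq4$ prime to $p$. In every square \eqref{square} with $\psi(O)$ a $1$-integral weight, $\varphi$ extends to a morphism $\cD\to\cE_{\Cp}$ lifting $\psi$.
\end{thm}
\begin{proof}
Choose $\cU=\Spv(B)$ and $k$ as in \S\ref{forms} for the weight $\psi(O)$. It suffices to extend $\varphi$ over a smaller disc around $O$, so after rescaling we may assume that $\psi$ factors through $\cU_{\Cp}$. By Lemma \ref{reduction}, we have $\varphi^*\bT\subset R$, and we must show that $a=\varphi^*U_p$ does not vanish at $O$.

Apply (E2) to the image under $\varphi$ of the Gauss point. We get a non-zero $f\in M\hot_BL$ with $hf=(\varphi^*h)f$ for all $h\in\bT$. Extend it to $\cI_L$ by Lemma \ref{continuation}, and scale it as in Lemma \ref{qexp}.

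Let $\ell$ be as in Lemma \ref{functional}. For affinoids $\Spv(S)\subset\cI$, the maps $1\otimes\ell:S\hot_{\Cp}L\to S$ commute with restriction. Applied to $f$, they give an analytic function $f_0$ on $\cI$ with
\[
f_0(y)=\ell(f(y))\qquad(y\in\cI(\Cp)).
\]
If $y$ lies above $V$, then $f(y)\in R$, and so $f_0(y)=f(y)(O)$. In particular $f_0\neq0$. For such $y$ and for $x\in\cT^0(\Cp)$, we also obtain
\begin{align*}
f_0(xy)&=\ell(\kappa(x)^{-1}f(y))=x^{-k}f_0(y),\\
(U_pf_0)(y)&=\ell(af(y))=a(O)f_0(y).
\end{align*}
By Lemma \ref{identity}, the equalities between the outer terms hold on all of $\cI$.

The first equality says that $f_0(A,P,\theta)\,\theta^k$ does not depend on $\theta$. So it defines a non-zero section $s\in H^0(Z(2/5),\omega^k)$. The second says that $U_ps=a(O)s$. Proposition \ref{injective} now gives $a(O)\neq0$.
\end{proof}

\begin{rmk}\label{smaller}
The theorem also holds for the eigenvariety $\cE'$ formed without the operators $T_\frem$ for $\frem\mid N$. Indeed, by construction there is a finite surjection $\cE\to\cE'$. Given $\varphi:\cD^\times\to\cE'_{\Cp}$ over $\cU$, the pull-back of $\cO_\cE$ modulo torsion is a locally free algebra of positive rank on $\cD^\times$. The characteristic polynomials of the finitely many omitted operators on it have bounded roots, hence coefficients in $R$. By Puiseux's theorem, they split over $R$ after shrinking the disc and substituting a power of $t$ for $t$. These changes do not affect the value $a(O)$. The Gauss point then lifts to a point of $\cE(L)$ at which all Hecke operators take values in $R$. The proof above gives $a(O)\neq0$, and Lemma \ref{reduction} applies to $\cE'$.
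\end{rmk}

\end{document}
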